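# The minimax power for testing a high dimensional covariance matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test $H_0:\Sigma=I$ against $\|\Sigma-I\|_F\ge b\sqrt{p/n}$ from $n$ Gaussian observations in dimension $p$. We determine the minimax power up to an error $o(1/n+1/p)$ whenever $n,p\to\infty$, with no condition on $p/n$. As a consequence, $\sqrt{p/n}$ is the separation rate for all $n$ and $p$, and the $U$-statistic test of Cai and Ma has the optimal limiting power in every high dimensional regime. That test is in general not optimal at the next order, and we construct tests that are. The lower bound uses a prior whose likelihood ratio is, up to a negligible factor, a monotone function of one quartic statistic.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent $N_p(0,\Sigma)$ vectors. A basic problem of multivariate analysis is to decide whether $\Sigma$ equals a given positive definite matrix. After whitening, the null hypothesis is $H_0:\Sigma=I$. Following Cai and Ma [4], we take the alternative
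$$
\Theta(b)=\{\Sigma\succeq0:\ \|\Sigma-I\|_F\ge b\sqrt{p/n}\}.
$$
The best power that a level $\alpha$ test can guarantee is
$$
\beta^*_{n,p}(\alpha,b)=\sup_{\phi:\ \mathsf E_I\phi\le\alpha}\ \inf_{\Sigma\in\Theta(b)}\mathsf E_\Sigma\phi .
$$
Write $\mu=b^2/2$ and $z=\Phi^{-1}(1-\alpha)$. Earlier work can be grouped by asymptotic regime.

- *$p$ fixed and $n\to\infty$.* The model is locally asymptotically normal, and a chi-square test is asymptotically maximin [12].

- *$p\to\infty$ and $p/n$ bounded.* Cai and Ma [4] proved that $\sqrt{p/n}$ is the separation rate. Their test $\psi_{\rm CM}$, adapted from Chen, Zhang and Zhong [6], has limiting worst-case power $\Phi(\mu-z)$, but their lower bound does not match this value. When $p/n$ has a positive finite limit, Onatski, Moreira and Hallin [18] found the power envelope against rank one alternatives. In the same regime, Hansen, Ploberger and Tong [8] recently showed that a corrected Frobenius test is asymptotically Bayes against a Gaussian orthogonal ensemble (GOE) mixture. Theirs is the closest work to the present one. Combined with [4], it yields the first-order limit $\Phi(\mu-z)$ in the proportional regime.

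- *$n\to\infty$ and $p/n\to\infty$.* The upper bound of [4] remains valid, but its lower bound argument fails, as Remark 1(b) there points out. Butucea and Zgheib [3] obtained sharp results for a different class of alternatives, whose entries decay away from the diagonal.

This paper treats all high dimensional regimes at once and goes one order beyond the limit. We prove that, as $\min(n,p)\to\infty$ in any manner,
$$
\beta^*_{n,p}(\alpha,b)=\Phi(\xi)+o\Big(\frac1n+\frac1p\Big),\qquad
\xi=\mu-z+\frac{\mu(4z-8\mu+3)}{6n}+\frac{\mu(4z-8\mu-3)}{6p}. \tag{1}
$$
The leading term shows that $\psi_{\rm CM}$ is asymptotically minimax, constant included, for every behavior of $p/n$. The other two terms give the exact correction to that limit. We also show that the worst-case power of $\psi_{\rm CM}$ generally falls short of its limit by at least a multiple of $n^{-1/2}$ when $p\gg\sqrt n$. Finally, we deduce that the separation rate is $\sqrt{p/n}$ for all $n,p\ge1$.

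Section 2 presents the lower bound. Section 3 constructs the tests, derives (1) and makes the comparison with $\psi_{\rm CM}$. Section 4 discusses what remains open. Proofs are in Section 5, and three technical lemmas are proved in the Appendix.

## 2. Lower bound

Put
$$
\eta=\frac1n+\frac1p,\qquad N=n+p+1,\qquad d=\frac{p(p+1)}2,\qquad S=\sum_{i=1}^nX_iX_i',\qquad M=S-NI .
$$
Unless stated otherwise, limits are taken along an arbitrary sequence with $\eta\to0$, while $\alpha\in(0,1)$ and $b>0$ stay fixed. Implied constants may depend on fixed parameters.

**Theorem 1 (Lower bound).** *With $\xi$ as in (1), $\ \beta^*_{n,p}(\alpha,b)\le\Phi(\xi)+o(\eta)$.*

The proof is built around the statistic
$$
H=\frac{\|M\|_F^2-2Nd}{\sigma},\qquad \sigma^2=4np(np+n+p+3).
$$
It has mean zero and variance one under $H_0$, and it is a relative of the Ledoit–Wolf statistic [11]. Let $\psi_0=1\{H>c_0\}$ have exact size $\alpha$. The next lemma takes the place of the usual chi-square divergence bound.

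**Lemma 1.** *Suppose that the mixture $\int\mathsf P_\Sigma\,d\pi$ has density $L=g(H)q$ with respect to $\mathsf P_I$. Here $g$ is positive and nondecreasing, and $q\in[0,1]$ is a statistic with $\delta=\mathsf E_I(1-q)<\alpha$. Then every level $\alpha$ test $\phi$ satisfies*
$$
\int\mathsf E_\Sigma\phi\,d\pi\le\int\mathsf E_\Sigma\psi_0\,d\pi+\frac{\delta}{\alpha-\delta}.
$$

*Proof.* Let $k=g(c_0)$. We have $L\le k$ on $\{H\le c_0\}$ and $L\ge kq$ on $\{H>c_0\}$. Hence $1=\mathsf E_IL\ge k(\alpha-\delta)$, and
$$
\mathsf E_I[L(\phi-\psi_0)]\le\mathsf E_I[(L-k)(\phi-\psi_0)]\le k\delta.\qquad\square
$$

To obtain this factorization, write $\Sigma=(I-B)^{-1}$ with $B$ symmetric. The likelihood ratio is $\det(I-B)^{n/2}e^{\operatorname{tr}(BS)/2}$. For a suitable set $\mathcal B$ and scale $t$, we use the prior
$$
\pi(dB)\ \propto\ 1_{\mathcal B}(B)\,\det(I-B)^{-n/2}\exp\Big\{-\frac N2\operatorname{tr}B-\frac{\|B\|_F^2}{2t^2}\Big\}\,dB. \tag{2}
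$$
The determinants cancel, so the mixture density is proportional to
$$
\int_{\mathcal B}\exp\Big\{\frac12\operatorname{tr}(BM)-\frac{\|B\|_F^2}{2t^2}\Big\}\,dB .
$$
If $\mathcal B$ were a full spherical shell, this would be an increasing function of $H$. We take $\mathcal B$ to be a well-behaved part of a thin shell and show that the discarded part gives $\delta=O(\eta^2)$. Details are in Section 5.1.

**Remark 1.** GOE directions are also used in [8]. Cancelling a determinant by the choice of prior is a classical device; see Kiefer and Schwartz [10]. Its benefit here is that the likelihood ratio never has to be expanded, so no relation between $n$ and $p$ is needed.

## 3. Upper bound

### 3.1. Test statistic

We add two small corrections to $H$. For $n\ge4$, let
$$
V=\frac{(\operatorname{tr}S-np)^2}{2np},\qquad
U=\frac{(n/p)^2}{n(n-1)(n-2)(n-3)}\sum_{i_1,\dots,i_4\ \rm distinct}\operatorname{tr}\prod_{l=1}^4(X_{i_l}X_{i_l}'-I).
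$$
The statistic $V$ responds to a change of scale. The statistic $U$ responds to outlying eigenvalues, and is analogous to the cycle statistics in [2]. For $K\ge0$, define
$$
G_K=H+\frac Kn\max(V+U,-\sqrt n),\qquad \psi_K=1\{G_K>c_K\},
$$
where $c_K$ gives exact size $\alpha$. None of these tests depends on $b$.

### 3.2. Expansion of the power function

With $A=\Sigma-I$, set
$$
a=\frac{n}{2p}\operatorname{tr}A^2,\quad \tau=\frac{\operatorname{tr}A}{p},\quad \rho=p\tau^2,\quad v=\Big(\frac np\Big)^{3/2}\operatorname{tr}A^3,\quad w=\Big(\frac np\Big)^{2}\operatorname{tr}A^4 .
$$
Then $\Theta(b)=\{a\ge\mu\}$, $v^2\le2aw$ and $w\le4a^2$.

**Proposition 2.** *Fix $K\ge0$ and $R_0<\infty$. Then $c_K\to z$. Uniformly over $\Sigma$ with $a\ge\mu$ and $a+\rho\le R_0$,*
$$
\mathsf E_\Sigma\psi_K=\Phi\Big(\xi+(1+o(1))\Delta+\frac{Kw}n-(\mu-z)\Big[2\tau+\frac{2v}{\sqrt{np}}+\frac wn\Big]\Big)+o(\eta),
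$$
*where $\Delta=a-\mu+(1+K)\rho/2\ge0$.*

The bracketed terms come from changes in the variance of $H$, and they can lower the power. The terms containing $K$ offset them.

The main tool is an Edgeworth expansion on Wiener chaos. It is a variant of the one-term expansion of Nourdin and Peccati [15]; see [13, 14] for higher orders. We need a version that allows perturbations in other chaoses.

**Lemma 2.** *Let $F,R,Y$ be sequences of polynomials in a standard Gaussian vector of arbitrary dimension, and let $\eta\to0$. Assume that*

1. *$F$ lies in the fourth chaos, $\mathsf EF^2\to1$, and its fourth cumulant is $O(\eta^2)$;*
2. *$R$ lies in the second chaos and $\mathsf ER^2=O(\eta)$;*
3. *$Y$ has degree at most $8$, $\mathsf EY=0$, $\mathsf EY^2=O(1)$, $\mathsf E[YF]\to0$ and $\mathsf E[YF^2]\to0$.*

*Let $s^2=\mathsf E(F+R)^2$. Then $\mathsf EF^3=O(\eta)$ and, uniformly for bounded $x$,*
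$$
\mathsf P(F+R+\eta Y\le sx)=\Phi(x)-\frac{\mathsf EF^3}{6}(x^2-1)\Phi'(x)+o(\eta).
$$

### 3.3. Power of the test

**Theorem 3 (Upper bound).** *There is a constant $C=C(\alpha,b)$ such that, for every fixed $K\ge0$,*
$$
\inf_{\Sigma\in\Theta(b)}\mathsf E_\Sigma\psi_K\ge\Phi(\xi)-\frac{C\eta}{1+K}+o(\eta).
$$

Thus the simple test $\psi_0$ is within $O(\eta)$ of the minimax power. By a diagonal argument, $\psi_K$ is within $o(\eta)$ of it if $K\to\infty$ slowly enough.

**Corollary 4.**

(a) *The expansion (1) holds whenever $\min(n,p)\to\infty$.*

(b) *For $0<\alpha<\beta<1$, there are constants $0<b_1<b_2$ depending only on $\alpha$ and $\beta$ such that*
$$
\beta^*_{n,p}(\alpha,b_1)<\beta\le\beta^*_{n,p}(\alpha,b_2)\qquad\text{for all }n,p\ge1 .
$$

(c) *Let $q_d$ be the $1-\alpha$ quantile of $\chi^2_d$, and let $\chi^2_d(\lambda)$ have noncentrality $\lambda$. As $n\to\infty$,*
$$
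\sup_{p\ge1}\big|\beta^*_{n,p}(\alpha,b)-\mathsf P\{\chi^2_d(\mu p)>q_d\}\big|\to0 .
$$

By (a), the smallest Frobenius distance at which power $\beta$ can be guaranteed is asymptotic to $\{2(z+\Phi^{-1}(\beta))\,p/n\}^{1/2}$ as $\min(n,p)\to\infty$.

### 3.4. Power comparison with the $U$-statistic test

The test $\psi_{\rm CM}$ of [4] rejects when
$$
\sum_{i\ne j}\operatorname{tr}\{(X_iX_i'-I)(X_jX_j'-I)\}>z\sigma_0,\qquad\sigma_0^2=4n(n-1)p(p+1).
$$
Its worst-case power tends to $\Phi(\mu-z)$ by [4, Theorem 4]. It is therefore asymptotically minimax by Corollary 4(a). At the next order it can be improved.

**Proposition 5.** *The size of $\psi_{\rm CM}$ is $\alpha+O(\eta)$, and*
$$
\inf_{\Sigma\in\Theta(b)}\mathsf E_\Sigma\psi_{\rm CM}\le\Phi(\mu-z)-\frac{2b\,|\mu-z|\,\Phi'(\mu-z)}{\sqrt n}+O(\eta).
$$

So if $\mu\neq z$ and $p/\sqrt n\to\infty$, the loss of $\psi_{\rm CM}$ has larger order than that of $\psi_0$.

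## 4. Discussion

Corollary 4 gives the separation rate for every $(n,p)$, and the limiting minimax power whenever $n\to\infty$. When $n$ is fixed and $p\to\infty$, we obtain the rate but not the exact power. In that case a single eigenvalue of order $\sqrt p$ contributes a non-Gaussian term to $H$, and Proposition 2 no longer applies.

The level and the constant $b$ are fixed in our expansion, so it does not describe very small error probabilities. We have also not addressed the spectral norm and two-sample problems raised in [4].

## 5. Proofs

We repeatedly use hypercontractivity [9]: for polynomials of bounded degree in a Gaussian vector, all $L^q$ norms with $1\le q<\infty$ are equivalent, with dimension-free constants. We write $x\lesssim y$ for $x=O(y)$.

All our statistics are orthogonally invariant. When computing their laws, we may therefore take $\Sigma$ diagonal and write the $n\times p$ data matrix as $Z\Sigma^{1/2}$, with $Z$ standard Gaussian. Let $C_k$ be the projection of $\operatorname{tr}\{(Z\Sigma Z')^k\}$ on the chaos of order $2k$. Let $C_k^\circ$ be the part of $C_k$ in which the $k$ row indices are distinct. In particular, $C_1=\operatorname{tr}S-n\operatorname{tr}\Sigma$ and $\mathsf EC_1^2=2n\operatorname{tr}\Sigma^2$.

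A quartic form $P$ has mean $\mathsf E\nabla^2P/4$ and second chaos component $(\nabla^2P-\mathsf E\nabla^2P)/2$, where $\nabla^2$ is the Laplacian. For $P=\operatorname{tr}S^2$,
$$
\nabla^2P=4(n+1)\operatorname{tr}(Z\Sigma^2Z')+4\operatorname{tr}\Sigma\,\operatorname{tr}(Z\Sigma Z').
$$
Since $\sigma H=\operatorname{tr}S^2-2N\operatorname{tr}S+npN$, we obtain
$$
H=\mathsf EH+F+R_1+R_2,\qquad \mathsf EH=\frac{2np}\sigma\Big\{\Big(1+\frac1n\Big)a+\frac\rho2\Big\}\ge\frac{a+\rho}5, \tag{3}
$$
where
$$
F=\frac{C_2}\sigma,\qquad R_1=\frac{2(n+1)}\sigma\operatorname{tr}\{A\Sigma(Z'Z-nI)\},\qquad R_2=\frac{2p\tau}{\sigma}C_1 .
$$
The second moments of the last two terms satisfy
$$
\mathsf ER_1^2=\frac{8n(n+1)^2}{\sigma^2}\operatorname{tr}(A^2\Sigma^2),\qquad \mathsf ER_2^2\le\frac{2\rho}{n}\cdot\frac{\operatorname{tr}\Sigma^2}{p}. \tag{4}
$$

**Lemma 3.** *For all $n,p,\Sigma$,*
$$
\mathsf EC_2^2=4n(n+1)(\operatorname{tr}\Sigma^2)^2+4n(n+3)\operatorname{tr}\Sigma^4 .
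$$
*If $a+\rho\le R_0$, then $\mathsf EF^3=4\eta+o(\eta)$. Moreover, for fixed $r\ge2$ and $k=k_1+\dots+k_r$, the joint cumulants satisfy*
$$
0\le\kappa(C_{k_1},\dots,C_{k_r})\lesssim(np)^{k/2}\eta^{r-2}. \tag{5}
$$
*The bound (5) remains true if any $C_{k_i}$ is replaced by $C^\circ_{k_i}$.*

**Lemma 4.** *We have $\mathsf EU=w$. If $a+\rho\le R_0$, then $\|U-w-C_4^\circ/(np)^2\|_{L^2}\lesssim\sqrt\eta$.*

### 5.1. Proof of Theorem 1

This proof uses Proposition 2, which is proved independently in Section 5.2.

Fix $\gamma\in(0,1)$ and put $\varepsilon^2=b^2p/n$. Define $t>0$ by
$$
t^2d\,(1+Nt^2/2)=\varepsilon^2(1+3\gamma\eta/2).
$$
Then $t^2d=\varepsilon^2(1+O(\eta))$ and $t^2\asymp1/(np)$. In the space of symmetric matrices, consider the shell
$$
\mathcal B_0=\{B:\ \varepsilon^2(1+\gamma\eta)\le\|B\|_F^2\le\varepsilon^2(1+2\gamma\eta)\}.
$$
Write $A=(I-B)^{-1}-I$. Let $\mathcal B$ consist of those $B\in\mathcal B_0$ for which
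$$
\|B\|_{\rm op}\le\frac{C_*}{\sqrt n},\qquad|\operatorname{tr}A|\le\gamma\sqrt{\frac pn},\qquad\big|\|A\|_F^2-\|B\|_F^2\big|\le\gamma\eta\varepsilon^2, \tag{6}
$$
where $C_*=C_*(b)$ is a large constant.

On $\mathcal B$ we have $\mu\le a\le\mu(1+3\gamma\eta)$, so the prior (2) is supported in $\Theta(b)$. Also $|\tau|\le\gamma\eta$, $\rho\le\gamma\eta$, $w=O(1/p)$ and $v=o(1)$. Proposition 2 with $K=0$ gives
$$
\sup_{\mathcal B}\mathsf E_\Sigma\psi_0\le\Phi(\xi)+C(\alpha,b)\gamma\eta+o(\eta). \tag{7}
$$

Let $W$ be a standard Gaussian symmetric matrix for the Frobenius inner product, independent of the data $X$. Completing the square shows that the mixture density is $g(H)q$. Here $g(H)$ is proportional to the integral displayed after (2), taken over $\mathcal B_0$, and
$$
q=\mathsf P(B\in\mathcal B\mid B\in\mathcal B_0,\,X),\qquad B=J+tW,\qquad J=\tfrac12t^2M .
$$
The function $g$ is nondecreasing because $\mathcal B_0$ is rotation invariant and $\cosh$ increases on $[0,\infty)$.

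We will show that $\mathsf E_I(1-q)=O(\eta^2)$. This also shows that $\mathcal B$ has positive measure, so that (2) is well defined. Lemma 1 and (7) then prove the theorem on letting $\gamma\downarrow0$.

*Step 1: typical data.* Let $\mathcal E$ be the event that
$$
|H|\le\eta^{-1/2},\qquad|\operatorname{tr}S-np|\le p\sqrt n,\qquad\|M\|_{\rm op}\le10\sqrt{Np}.
$$
Under $H_0$, the first two conditions fail with probability $O(\eta^2)$, by fourth moments. The standard singular value bound [7] gives $\|S-nI\|_{\rm op}\le4\sqrt{np}+4p$ with probability at least $1-2e^{-p/2}$, and this implies the third condition. Hence $\mathsf P_I(\mathcal E^c)=O(\eta^2)$.

From now on we condition on $X\in\mathcal E$, and all estimates are uniform over this event. Note that
$$
\|J\|_{\rm op}\lesssim\sqrt{\eta/n}. \tag{8}
$$

*Step 2: the shell has probability bounded below.* By the choice of $t$,
$$
n\{\|B\|_F^2-\varepsilon^2(1+3\gamma\eta/2)\}=nt^2(\|W\|_F^2-d)+nt^3\operatorname{tr}(MW)+nt^4\sigma H/4 .
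$$
The first term on the right converges in law to $N(0,4b^4)$. The other two are $O(\sqrt\eta)$ in $L^2$. On this scale the shell has half-width $\gamma b^2p\eta/2\ge\gamma b^2/2$. Thus $\mathsf P(B\in\mathcal B_0\mid X)\ge c_\gamma>0$ for small $\eta$.

It remains to show that each condition in (6) fails with conditional probability $O(\eta^2)$.

*Step 3: the operator norm.* We have $\|W\|_{\rm op}\le3\sqrt p$ with probability at least $1-2e^{-p}$ [7]. Together with (8), this gives the first condition.

*Step 4: the trace.* We use a loop equation, that is, Gaussian integration by parts applied to a resolvent. Consider the Lipschitz vector field
$$
u(W)=\min\{1,(2-4\|B\|_{\rm op})_+\}\,(I-B)^{-1},
$$
taken to be zero when $\|B\|_{\rm op}\ge1/2$. It satisfies $\|u\|_F\le2\sqrt p$ and $\|\nabla u\|_{\rm HS}\lesssim tp\lesssim\sqrt p$.

Let $D=\operatorname{tr}(Wu)-\operatorname{div}u$. Meyer's inequality [17, Section 1.5] bounds $\mathsf ED^4$ by an absolute constant times $\mathsf E\|u\|_F^4+\mathsf E\|\nabla u\|_{\rm HS}^4$. Hence $\mathsf ED^4\lesssim p^2$.

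On $\{\|B\|_{\rm op}<1/4\}$ we have $u=\Sigma=(I-B)^{-1}$ and $B\Sigma=A$. On the same event, $\operatorname{div}u=t\{(\operatorname{tr}\Sigma)^2+\operatorname{tr}\Sigma^2\}/2$. Substituting $M=S-nI-(p+1)I$ gives
$$
\Big(1-\frac{t^2}2\operatorname{tr}\Sigma\Big)\operatorname{tr}A=tD+\frac{t^2}2\Big[\operatorname{tr}(S-nI)+\operatorname{tr}\{(S-nI)A\}+\operatorname{tr}(\Sigma A)\Big].
$$
The nuclear norm of $S-nI$ is at most $\operatorname{tr}S+np\le3np$. So, under the first condition in (6), the bracket is $O(p\sqrt n)$ and $t^2\operatorname{tr}\Sigma=O(1/n)$. It follows that $|\operatorname{tr}A|\le2t|D|+O(n^{-1/2})$. Finally,
$$
\mathsf P\big(t|D|>\tfrac\gamma4\sqrt{p/n}\ \big|\ X\big)\lesssim t^4n^2\lesssim p^{-2},
$$
which gives the second condition.

*Step 5: the Frobenius norm.* Under the first condition in (6),
$$
\|A\|_F^2-\|B\|_F^2=P+O(n^{-3/2}\varepsilon^2),\qquad P=2\operatorname{tr}B^3+3\operatorname{tr}B^4 .
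$$
The remainder is $o(\eta\varepsilon^2)$. Let $\omega=t^2(p+1)/2\asymp1/n$, so that $\mathsf E(tW)^2=\omega I$. Note that $p\omega^2\lesssim\eta\varepsilon^2$ and $1/n\lesssim\eta\varepsilon^2$.

We have $\operatorname{tr}J=-p\omega+O(n^{-1/2})$, and $\operatorname{tr}J^3=o(\eta\varepsilon^2)$ by (8). Therefore
$$
\mathsf E[\operatorname{tr}B^3\mid X]=\operatorname{tr}J^3+3\omega\operatorname{tr}J=-3p\omega^2+o(\eta\varepsilon^2).
$$
Next, $\mathsf E\operatorname{tr}W^4\sim p^3/2$. By (8) and the triangle inequality for the norm $(\mathsf E\operatorname{tr}(\cdot)^4)^{1/4}$,
$$
\mathsf E[\operatorname{tr}B^4\mid X]=2p\omega^2(1+o(1)).
$$
The leading terms cancel, so $\mathsf E[P\mid X]=o(\eta\varepsilon^2)$. The Gaussian Poincaré inequality gives
$$
\operatorname{Var}(P\mid X)\le t^2\,\mathsf E\big[\|6B^2+12B^3\|_F^2\mid X\big]\lesssim n^{-3}.
$$
By hypercontractivity and Markov's inequality for the fourth moment, $|P|>\gamma\eta\varepsilon^2/2$ has conditional probability $O(n^{-2})$. This gives the third condition and completes the proof. $\square$

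### 5.2. Proof of Proposition 2

Take any sequence of matrices with $a+\rho\le R_0$. Then $\tau=O(\sqrt\eta)$, and
$$
\frac{\operatorname{tr}\Sigma^2}p=1+2\tau+\frac{2a}n,\qquad\operatorname{tr}\Sigma^l=p(1+o(1))+O\big((p/n)^{l/2}\big)\quad(l=3,4). \tag{9}
$$
By Lemma 4 and (5), $U$ is bounded in $L^4$. Since $V\ge0$, the truncation in $G_K$ is active with probability $O(n^{-2})$, and we may remove it.

We have $V=n\rho/2+\tau C_1+C_1^2/(2np)$. By (3), the untruncated statistic equals $m+F+R+\eta Y$, where $m$ is its mean and
$$
R=R_1+R_2+\frac{K\tau}nC_1,\qquad Y=\frac K{n\eta}\Big\{\frac{C_1^2-\mathsf EC_1^2}{2np}+U-w\Big\}.
$$

*Variance.* Lemma 3 and (9) give
$$
\mathsf EF^2=\Big(1+2\tau+\frac{2a}n\Big)^2\Big(1-\frac1p\Big)+\frac1p+o(\eta).
$$
By (4),
$$
\mathsf ER_1^2=\frac{4a}p+\frac{4v}{\sqrt{np}}+\frac{2w}n+o(\eta),\qquad\mathsf E(R-R_1)^2\lesssim\eta\rho .
$$
Since $\tau^2\le\eta\rho$, the variance $s^2$ of $F+R$ is
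$$
s^2=1+4\tau+4a\eta+\frac{4v}{\sqrt{np}}+\frac{2w}n+O(\eta\sqrt\rho)+o(\eta). \tag{10}
$$

*Conditions of Lemma 2.* Conditions 1 and 2 follow from these estimates and (5). For condition 3, $Y$ is bounded in $L^2$ by Lemma 4 and (5). Since $\mathsf E[C_1F]=0$, (5) also gives
$$
\frac{\mathsf E[C_1^2F]}{np}=O(\eta),\qquad
\frac{\mathsf E[(C_1^2-\mathsf EC_1^2)F^2]}{np}=O(\eta^2),\qquad
\frac{\mathsf E[C_4^\circ F^2]}{(np)^2}=O(\eta).
$$
Also $\mathsf E[C_4^\circ F]=0$. With Lemma 4, this verifies condition 3.

Lemmas 2 and 3 now show that, uniformly for bounded $c$,
$$
\mathsf P_\Sigma(G_K>c)=\Phi\Big(y+\frac{2\eta}3(y^2-1)\Big)+o(\eta),\qquad y=\frac{m-c}s. \tag{11}
$$
At $\Sigma=I$ we have $m=K/n$ and $s=1$. Hence
$$
c_K=z+\frac Kn+\frac{2\eta}3(z^2-1)+o(\eta).
$$

*The alternative.* Suppose now that $a\ge\mu$. Using (3) and $2np/\sigma=1-\eta/2+O(\eta^2)$, we obtain
$$
m-c_K=\mu-z+\frac\mu2\Big(\frac1n-\frac1p\Big)-\frac{2\eta}3(z^2-1)+(1+o(1))\Delta+\frac{Kw}n+o(\eta).
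$$
Since $\eta\sqrt\rho\le\sqrt\eta\,\rho+\eta^{3/2}$ and $\rho\le2\Delta$, (10) gives
$$
\frac1s=1-2\mu\eta-2\tau-\frac{2v}{\sqrt{np}}-\frac wn+o(1)\Delta+o(\eta).
$$
Consequently $\eta y^2=\eta(\mu-z)^2+o(1)\Delta+o(\eta)$ when $c=c_K$. Substitute these expressions into (11). The terms that do not depend on $\Sigma$ add up to
$$
\mu-z+\frac\mu2\Big(\frac1n-\frac1p\Big)+\frac{2\eta}3\{(\mu-z)^2-z^2\}-2\mu(\mu-z)\eta=\xi .
$$
The remaining terms are those in the proposition. The sequence of matrices was arbitrary, so the result is uniform. $\square$

### 5.3. Proof of Theorem 3

*Case 1: $a+\rho>R_0$.* For every $\Sigma$, we have $\operatorname{tr}\Sigma^2/p\le2+4a/n$ and $\operatorname{tr}(A^2\Sigma^2)\le2\operatorname{tr}A^2+2\operatorname{tr}A^4$. Lemma 3 and (4) then give
$$
\operatorname{Var}_\Sigma H\le C\{1+a+(a+\rho)^2/n\}
$$
for all $n$ and $p$, with $C$ absolute. By (3) and Chebyshev's inequality,
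$$
\mathsf P_\Sigma(H\le c)\le C\Big\{\frac1{a+\rho}+\frac1n\Big\}\qquad\text{if }a+\rho\ge10(|c|+1). \tag{12}
$$
Now $G_K\ge H-K/\sqrt n$ and $c_K\to z$. We can therefore choose $R_0=R_0(\alpha,b)$, independent of $K$, so that the power in this case eventually exceeds $\{1+\Phi(\mu-z)\}/2$. This is larger than $\Phi(\xi)$ for small $\eta$.

*Case 2: $a+\rho\le R_0$.* Let $h=|\mu-z|$. For small $\eta$, the argument of $\Phi$ in Proposition 2 is at least
$$
\xi+\Big\{\frac{(1+K)p\tau^2}4-2h|\tau|\Big\}+\Big\{\frac{(K-h)w}n-2h\sqrt{\frac{2R_0w}{np}}\Big\}.
$$
The first expression in braces is at least $-4h^2/\{(1+K)p\}$. If $K\ge2h+1$, the second is at least $-4R_0h^2/\{(1+K)p\}$. For smaller $K$ it is at least $-C(\alpha,b)\eta$, because $w\le4R_0^2$. This proves the theorem. $\square$

### 5.4. Proof of Corollary 4

(a) Combine Theorems 1 and 3, and let $K\to\infty$ after taking the limit in $(n,p)$.

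(b) Choose $b_0>0$ with $\Phi(b_0^2/2-z)<\beta$. By (a), there is an integer $m_0$ such that $\beta^*_{n,p}(\alpha,b_0)<\beta$ whenever $n,p\ge m_0$.

If $n<m_0\le p$, additional observations can only help. Hence $\beta^*_{n,p}(\alpha,b_0/\sqrt{m_0})\le\beta^*_{m_0,p}(\alpha,b_0)<\beta$.

If $p<m_0$, take $\Sigma=I+b\sqrt{p/n}\,e_1e_1'$. The Kullback–Leibler divergence of $\mathsf P_\Sigma$ from $\mathsf P_I$ is at most $b^2p/4$. Pinsker's inequality gives $\beta^*_{n,p}(\alpha,b)\le\alpha+b\sqrt{m_0/8}$. Since $\beta^*$ is nondecreasing in $b$, a sufficiently small $b_1$ works in all three cases.

For $b_2$, use the level $\alpha$ test $1\{|H|>\alpha^{-1/2}\}$. The Carbery–Wright inequality [5] states that a polynomial $P$ of degree at most four in a Gaussian vector satisfies $\mathsf P(|P|\le x)\le C(x/\|P\|_{L^2})^{1/4}$, with $C$ absolute. On $\Theta(b)$, (3) gives $\|H\|_{L^2}\ge b^2/10$. The type II error is thus at most $C(10\alpha^{-1/2}/b^2)^{1/4}$ for all $n$ and $p$.

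(c) By passing to subsequences, we may assume that $p\to\infty$ or that $p$ is fixed. In the first case, both quantities tend to $\Phi(\mu-z)$.

Let $p$ be fixed. If $\sqrt{n/2}\,A\to A_0$, then $(S-nI)/\sqrt{2n}\Rightarrow W+A_0$, and so $H\Rightarrow(\|W+A_0\|_F^2-d)/\sqrt{2d}$. On $\Theta(b)$ we have $\|A_0\|_F^2\ge\mu p$. Together with (12) for large $a$, this shows that $\psi_0$ asymptotically guarantees the stated power. The converse is the classical local asymptotic maximin bound [12, Section 13.5]. It says that no test asymptotically guarantees more power than the chi-square test does in the limiting Gaussian shift experiment. $\square$

### 5.5. Proof of Proposition 5

Take $\Sigma=\theta I$ with $\theta=1\pm b/\sqrt n$. Both matrices belong to $\Theta(b)$ for large $n$. The statistic of $\psi_{\rm CM}$ equals
$$
(n-1)pb^2+2(n-1)(\theta-1)C_1+C_2^\circ,
$$
and $\mathsf E(C_2^\circ)^2=\theta^4\sigma_0^2$. After division by $\theta^2\sigma_0$, the first term is $\mu/\theta^2+O(\eta)$ and the second has variance $O(1/p)$.

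Lemma 2 with $Y=0$ applies by (5), and shows that the power is $\Phi((\mu-z)/\theta^2)+O(\eta)$. Expand in $\theta$ and choose the less favorable sign. The same argument at $\theta=1$, where the first two terms are absent, gives the size. $\square$

## Appendix: Technical details

### A.1. Proof of Lemma 3

We use the standard genus expansion; see [19] for real Wishart matrices. Represent a monomial of $\operatorname{tr}\{(Z\Sigma Z')^{k_i}\}$ by a polygon with $2k_i$ sides. Its corners alternately carry row and column indices, and each side is an entry of $Z$.

By the diagram formula [9], the joint cumulant is a sum over connected pairings of the sides, with no pair inside a single polygon. Gluing paired sides produces a connected closed surface with $r$ faces and $k$ edges. Suppose it has $u$ row vertices and $u'$ column vertices. Its contribution is
$$
n^u\prod_{j=1}^{u'}\operatorname{tr}\Sigma^{l_j},\qquad l_1+\dots+l_{u'}=k, \tag{13}
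$$
where $l_j$ counts the corners at the $j$th column vertex. Every vertex contains at least two corners, so $l_j\ge2$ and $u,u'\le k/2$. The Euler characteristic is at most two, so $u+u'\le k-r+2$.

If $a+\rho\le R_0$, then $\|\Sigma\|_{\rm op}^2\lesssim1+p/n=p\eta$. Hence $\operatorname{tr}\Sigma^l\lesssim p(p\eta)^{l/2-1}$ for $l\geq2$. Also $n^u\le n^{k/2}\eta^{k/2-u}$. So (13) is $O((np)^{k/2}\eta^{k-u-u'})$, which proves (5). All summands are nonnegative, and restricting the row indices only removes some of them.

It remains to count the diagrams for the second and third moments of $C_2$. At $\Sigma=I$, these moments are polynomials in $(n,p)$, and they are symmetric under transposition of $Z$. For fixed $p$ and $n\to\infty$, we have $C_2/n=\sigma H/n\Rightarrow2(\chi^2_d-d)$. Moments converge by hypercontractivity. Thus the coefficient of $n^2$ in $\mathsf EC_2^2$ is $4p(p+1)$, and the coefficient of $n^3$ in $\mathsf EC_2^3$ is $32p(p+1)$.

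For the second moment there are $24$ pairings. By symmetry, the types $(u,u')=(2,2),(2,1),(1,2),(1,1)$ occur $4,4,4,12$ times, respectively. Formula (13) now gives $\mathsf EC_2^2$.

For the third moment, the types $(3,2)$ and $(2,3)$ each occur $32$ times. All other types contribute $O((np)^3\eta^2)$. By (9), a diagram of type $(2,3)$ contributes $n^2p^3(1+o(1))$. A diagram of type $(3,2)$ contributes $n^3p^2+o(n^3p^2+n^2p^3)$. Dividing by $\sigma^3\sim8n^3p^3$ gives $\mathsf EF^3=4\eta+o(\eta)$. $\square$

### A.2. Proof of Lemma 4

Write $X_iX_i'-I=A+\Xi_i$, where $\Xi_i=X_iX_i'-\Sigma$, and expand the product in $U$. The term with no factor $\Xi$ is $w$, and all other terms are centered. The term with four such factors is $(1+O(1/n))C_4^\circ/(np)^2$, and $C_4^\circ/(np)^2$ is bounded in $L^2$ by (5).

Each remaining term is $(n/p)^2$ times a completely degenerate $U$-statistic of order $k\in\{1,2,3\}$, with kernel
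$$
\operatorname{tr}(\Xi_1A^{j_1}\cdots\Xi_kA^{j_k}),\qquad j_1+\dots+j_k=4-k .
$$
The second moment of this kernel is $O(\prod_l\|\Sigma A^{j_l}\|_F^2)$. For $k=1$, this is the variance formula for a quadratic form. For $k\ge2$, the kernel is an orthogonal projection of the cyclic product $\prod_lX_l'A^{j_l}X_{l+1}$, and the bound follows from Hölder's inequality and hypercontractivity.

Now $\|\Sigma\|_F^2\lesssim p$, while $\|\Sigma A^j\|_F^2\lesssim p\eta(p/n)^j$ for $j\ge1$. At least one $j_l$ is positive. So each remaining term has second moment
$$
O\big((n/p)^4\,n^{-k}\,p^k\,\eta\,(p/n)^{4-k}\big)=O(\eta).\qquad\square
$$

### A.3. Proof of Lemma 2

Let $\mathcal L$ be the Ornstein–Uhlenbeck generator, which acts as $-j$ on the $j$th chaos. Let $\Gamma(P,P')=\langle\nabla P,\nabla P'\rangle$, so that $\mathsf E\Gamma(P,P')=-\mathsf E[P\mathcal LP']$.

Write $F=I_4(f)$ and $R=I_2(g)$. The contractions $f\otimes_jf$, $j=1,2,3$, have squared norms bounded by a constant times the fourth cumulant of $F$ [16, Lemma 5.2.4]. Their norms are therefore $O(\eta)$. For $j=1,2$,
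$$
\|f\otimes_jg\|^2\le\|f\otimes_{4-j}f\|\,\|g\|^2=O(\eta^2).
$$
The product formula then gives
$$
\|\Gamma(F,F)-4\mathsf EF^2\|_{L^2}+\|\Gamma(F,R)\|_{L^2}+\|\Gamma(R,R)\|_{L^2}=O(\eta). \tag{14}
$$
It also gives $\mathsf EF^3=O(\eta)$ and $\mathsf E[F^2R]=O(\eta^{3/2})$. Since $s\to1$, we may rescale and assume that $s=1$.

Put $G=F+R+\eta Y$ and $\tilde Y=-\mathcal L^{-1}Y$. Define
$$
Q=\frac{\Gamma(G,-\mathcal L^{-1}G)-1}\eta,\qquad Q_0=\frac{\Gamma(F+R,\,F/4+R/2)-1}\eta .
$$
By (14), $Q_0$ is bounded in $L^2$. It is centered and has degree at most six. By hypercontractivity,
$$
Q=Q_0+\tfrac14\Gamma(Y,F)+\Gamma(F,\tilde Y)+o_{L^2}(1),
$$
and all moments of $Q$ are bounded.

Let $h_k=\mathrm{He}_k(F)$, where $\mathrm{He}_k$ is the monic Hermite polynomial. As in the spectral approach of [1], these are approximate eigenfunctions:
$$
\mathcal Lh_k+4kh_k=\mathrm{He}_k''(F)\{\Gamma(F,F)-4\}=o_{L^2}(1).
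$$
So $h_k$ is within $o(1)$ in $L^2$ of the chaos of order $4k$. Comparing degrees gives $\mathsf E[Q_0h_k]\to0$ for $k\ge2$, and $\mathsf E[Yh_k]\to0$ for $k\ge3$. By condition 3, the latter also holds for $k=1,2$. Hence, for every $k\ge0$,
$$
\mathsf E[\Gamma(F,\tilde Y)h_k]=\frac{\mathsf E[Yh_{k+1}]}{k+1}\to0,\qquad
\mathsf E[\Gamma(Y,F)h_k]=-\frac{\mathsf E[Y\mathcal Lh_{k+1}]}{k+1}\to0 .
$$
Finally, $\mathsf E[F\Gamma(F,F)]=2\mathsf EF^3$, $\mathsf E[F\Gamma(F,R)]=\mathsf E[F^2R]$ and $\mathsf E[F\Gamma(R,R)]=0$. Altogether,
$$
\mathsf E[QF]=\frac{\mathsf EF^3}{2\eta}+o(1),\qquad\mathsf E[Qh_k]\to0\quad(k\ne1). \tag{15}
$$

Pass to a subsequence along which $\mathsf EF^3/\eta\to\kappa$, $x\to x_0$ and $(F,Q)\Rightarrow(\zeta,Q_\infty)$. By the fourth moment theorem [16], $\zeta$ is standard normal. All joint moments converge, so (15) and completeness of the Hermite polynomials give $\mathsf E[Q_\infty\mid\zeta]=\kappa\zeta/2$.

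Let $f_x$ be the bounded solution of Stein's equation
$$
f_x'(y)-yf_x(y)=1\{y\le x\}-\Phi(x).
$$
Its derivative is bounded by one and is jointly continuous in $(x,y)$ off the diagonal. Gaussian integration by parts and $G-F\to0$ in $L^2$ give
$$
\frac{\mathsf P(G\le x)-\Phi(x)}\eta=-\mathsf E[Qf_x'(G)]\ \longrightarrow\ -\frac\kappa2\,\mathsf E[\zeta f_{x_0}'(\zeta)].
$$
Integrating Stein's equation against $\mathrm{He}_3$ shows that $\mathsf E[\zeta f_x'(\zeta)]=(x^2-1)\Phi'(x)/3$. Every subsequence has a further subsequence of the kind just considered, which proves the lemma. $\square$
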